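\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal thresholds for determinants of sums of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_i$ be the set of $n\times n$ matrices over $\Fq$ with determinant $i$, and let $E\subseteq D_i$, $F\subseteq D_j$ with $ij\ne0$. For $n=2$, Cheong, Koh, Pham and Vinh proved that $\det(E+F)=\Fq$ whenever $|E||F|\ge 15^2q^4$. We find the order of the threshold for every $n$. It is $q^{2n^2-2n-2}$ for $n\ge3$, and for $n\ge4$ and large $q$ it is exactly $\big(|SL_n(\Fq)|/(q^n-1)\big)^2$. For $n=2$ we replace $15^2$ by $4$. This is optimal for the counting form of the theorem, and no constant below $2$ is possible in the theorem itself. We also remove the hypothesis on the determinants: for arbitrary sets, all $n\ge3$ and all $q$, the threshold is exactly $q^{2n^2-2n}$. The main new ingredient is that two sets with no singular sum satisfy $|E||F|\le q^{n^2+n}$, where the exponent is best possible.
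\end{abstract}

\maketitle

\section{Introduction}

The distance problems of Erd\H{o}s \cite{Er46} and Falconer \cite{Fa85} ask how large a set must be in order to determine many distances. Iosevich and Rudnev \cite{IR07} studied the analogue in $\Fq^d$ and showed that $Cq^{(d+1)/2}$ points determine every nonzero distance. For subsets of a sphere in even dimension, Hart, Iosevich, Koh and Rudnev \cite{HIKR11} lowered the exponent to $d/2$. If a positive proportion of the distances is enough, more is now known for arbitrary sets in even dimension. Zhang \cite{Zh26} obtained the exponent $d/2+1/3$, and over prime fields Pham, Shen, Tran and Xue \cite{PSTX26} reached $d/2$ up to logarithmic factors.

This paper concerns the version for matrix rings in which every value is required. Let $q$ be a prime power, and put
$$D_i:=\{x\in M_n(\Fq):\det x=i\},\qquad \det(E+F):=\{\det(x+y):x\in E,\ y\in F\}.$$

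\begin{problem}\label{prob}
How large must $|E||F|$ be to guarantee that $\det(E+F)=\Fq$, when $E\subseteq D_i$ and $F\subseteq D_j$ with $i,j\ne0$, or when $E,F\subseteq M_n(\Fq)$ are arbitrary?
\end{problem}

For arbitrary sets and a prescribed nonzero determinant, the question was studied by Ferguson, Hoffman, Luca, Ostafe and Shparlinski \cite{FHLOS10}. The Gauss sum formulas of Li and Hu \cite{LH12} give the sufficient conditions $|E||F|\ge Cq^5$ for $n=2$ (see also \cite{DK18}) and $|E||F|\ge Cq^{2n^2-2n}$ for $n\ge3$. These results do not cover the determinant $0$.

For $n=2$ and odd $q$, Cheong, Koh, Pham and Vinh \cite[Theorem 1.4]{CKPV19} proved that
\begin{equation}\label{old}
E\subseteq D_i,\quad F\subseteq D_j,\quad |E||F|\ge15^2q^4\quad\Longrightarrow\quad\det(E+F)=\Fq,
\end{equation}
and that the exponent $4$ is sharp. They asked for a smaller constant, and conjectured that $|E||F|\ge Cq^4$ suffices for arbitrary subsets of $M_2(\Fq)$.

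\subsection{Statement of main results}
Throughout, $G:=SL_n(\Fq)$, and the constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $n$. The first theorem strengthens \eqref{old} and extends it to matrices of every size.

\begin{theorem}\label{main}
Let $i,j\in\Fq^*$, $E\subseteq D_i$ and $F\subseteq D_j$. Then $\det(E+F)=\Fq$ in each of the following cases:
\begin{enumerate}
\item $n=2$ and $|E||F|>4q^2(q-1)^2$;
\item $n=3$ and $|E||F|\ge Cq^{10}$, where $C$ is an absolute constant;
\item $n\ge4$, $q\ge q_0(n)$ and $|E||F|>\big(|G|/(q^n-1)\big)^2$.
\end{enumerate}
\end{theorem}

Note that $|G|/(q^n-1)=(1+O(q^{-2}))q^{n^2-n-1}$. There are always sets $E\subseteq D_i$, $F\subseteq D_j$ of exactly this size with $\det(E+F)=\{0\}$. Hence (3) is exact and (2) has the right exponent. The next result locates the constant for $n=2$. Let $N_t(E,F)$ be the number of pairs $(x,y)\in E\times F$ with $\det(x+y)=t$.

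\begin{theorem}\label{two}
Let $n=2$ and $\varepsilon>0$. If $E\subseteq D_i$, $F\subseteq D_j$, $ij\neq0$ and $|E||F|\ge(2+\varepsilon)^2q^2(q-1)^2$, then
$$N_t(E,F)\ge\frac{\varepsilon}{2+\varepsilon}\cdot\frac{|E||F|}{q-1}\qquad\text{for all }t\in\Fq.$$
On the other hand, for every odd $q$ and suitable $i,j\neq0$, there are $E\subseteq D_i$, $F\subseteq D_j$ with
\begin{enumerate}
\item[(a)] $|E||F|=2q(q+1)(q-1)^2$ and $N_{i+j}(E,F)=0$;
\end{enumerate}
and there are such sets with
\begin{enumerate}
\item[(b)] $|E||F|=4q^2(q-1)^2$ and $N_{i+j}(E,F)=4q(q-1)$.
\end{enumerate}
\end{theorem}

Thus $4$ is precisely the constant beyond which every determinant must occur $\gg|E||F|/q$ times. For mere occurrence we fall short of an exact answer: the best constant in \eqref{old} lies between $2$ and $4$, and we do not determine it. We do not determine the best constant in Theorem \ref{main}(2) either.

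We next drop the restriction on $E$ and $F$.

\begin{theorem}\label{free}
Let $q$ be any prime power and $E,F\subseteq M_n(\Fq)$. Then $\det(E+F)=\Fq$ if $n\ge3$ and $|E||F|>q^{2n^2-2n}$, or if $n=2$ and $|E||F|>q^6$.
\end{theorem}

The bound for $n\ge3$ is exact, and for $n=2$ the exponent $6$ cannot be lowered. In particular the conjecture of \cite{CKPV19} is false as stated. The hard value in these theorems is $t=0$. For it the eigenvalue method needs $|E||F|\gg q^{2n^2-2n+2}$, which is too large for all $n\ge3$. We prove the following instead.

\begin{theorem}\label{zero}
If $E,F\subseteq M_n(\Fq)$ and $|E||F|>q^{n^2+n}$, then $0\in\det(E+F)$. The exponent $n^2+n$ is best possible for every $n$.
\end{theorem}

The eigenvalue computation behind Theorem \ref{main}(1) is classical. It is the character method of \cite{Go08}, and closely related spectra appear in \cite{BST04}. For nonzero determinants and $n\ge3$ we use a weighted Hoffman bound, as Ellis, Friedgut and Pilpel \cite{EFP11} did for permutations and Ernst and Schmidt \cite{ES23} did for $GL_n(\Fq)$. Here the weight must be supported on a single level set of $\det(1-g)$. Forbidden ranks of differences have been studied for large $n$ in \cite{EKL23,KLS26}. As far as we know, parts (2) and (3) of Theorem \ref{main}, and Theorem \ref{zero} for $n\ge3$, are new.

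\subsection{Outline of this paper}
Section \ref{secP} collects the tools. Section \ref{secK} contains the key lemma, which concerns a random flag, and proves the bounds in Theorems \ref{zero} and \ref{free}. Theorem \ref{main} is proved in Section \ref{secM}, and all the examples are given in Section \ref{secS}. The case $n=3$, $t=0$ of Theorem \ref{main} needs a refinement of the key lemma and is postponed to Section \ref{sec3}.

\section{Preliminaries}\label{secP}

In this section we recall the eigenvalue bound and the facts on exponential sums and characters that we need. All norms use counting measure.

\subsection{The eigenvalue bound}
The following two lemmas are well known; see \cite{Ha95,EFP11}.

\begin{lemma}\label{hoff}
Let $|X|=|Y|=M$, and let $k:X\times Y\to\mathbb R$ have all row and column sums equal to $\kappa>0$. Suppose that $|\sum k(x,y)f(x)f'(y)|\le\sigma\|f\|_2\|f'\|_2$ whenever $f$ and $f'$ have sum zero. If $E\subseteq X$, $F\subseteq Y$ and $m=\sqrt{|E||F|}$, then
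$$\sum_{x\in E,\,y\in F}k(x,y)\ge\frac mM\big((\kappa+\sigma)m-\sigma M\big).$$
In particular, if $k$ vanishes on $E\times F$, then $m\le\sigma M/(\kappa+\sigma)$.
\end{lemma}

\begin{proof}
Subtract the means from $1_E$ and $1_F$. The sum differs from $\kappa m^2/M$ by at most $\sigma m\sqrt{(1-|E|/M)(1-|F|/M)}\le\sigma m(1-m/M)$.
\end{proof}

\begin{lemma}\label{ph}
Let $\mathcal L$ be a set of one-dimensional subspaces and $\mathcal M$ a set of hyperplanes of $\Fq^{n+1}$. If no member of $\mathcal L$ lies in a member of $\mathcal M$, then $|\mathcal L||\mathcal M|\le q^{n+1}$.
\end{lemma}

\begin{proof}
For the incidence matrix we have $\kappa=(q^n-1)/(q-1)$ and $M=q\kappa+1$. Two distinct points lie on $\kappa-q^{n-1}$ common hyperplanes, so $\sigma=q^{(n-1)/2}$. Lemma \ref{hoff} gives $m\le q\sigma$.
\end{proof}

\subsection{Discrete Fourier analysis and exponential sums}
Fix a nontrivial additive character $\chi$ of $\Fq$. For a function $f$ on $M_n(\Fq)$ put $\widetilde f(\xi):=\sum_zf(z)\chi(\tr(\xi z))$. The matrices $(f(x\pm y))_{x,y}$ have singular values $|\widetilde f(\xi)|$, and $\xi=0$ corresponds to the constant functions.

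\begin{lemma}[{\cite[Theorem 2.4]{LH12}}]\label{gauss}
Let $t\ne0$ and let $\xi$ have rank $r$. Then
$$\widetilde{1_{D_t}}(\xi)=\begin{cases}(-1)^rq^{n(n-1)/2}\prod_{k=2}^{n-r}(q^k-1)&\text{if }r<n,\\ q^{n(n-1)/2}\,\mathrm{Kl}_n(t\det\xi)&\text{if }r=n,\end{cases}$$
where $\mathrm{Kl}_n(a)=\sum_{z_1\cdots z_n=a}\chi(z_1+\dots+z_n)$.
\end{lemma}

The case $t=1$ is the one stated in \cite{LH12}, and the general case follows because $D_t$ is a coset of $G$. Deligne \cite{De77} proved that $|\mathrm{Kl}_n(a)|\le nq^{(n-1)/2}$ for $a\neq0$. For $t\ne0$ define
$$\Phi_t:=1_{D_t}-\frac1{q-1}\sum_{a\neq0}1_{D_a}.$$
By Lemma \ref{gauss}, $\widetilde{\Phi_t}$ vanishes at singular $\xi$. Therefore
\begin{equation}\label{Phi}
\max_\xi|\widetilde{\Phi_t}(\xi)|\ll q^{(n^2-1)/2}.
\end{equation}

\subsection{Characters of $GL_n(\Fq)$}
Let $w$ be a real class function on $GL_n(\Fq)$ supported on $D_c$. The matrix $(w(y^{-1}x))_{x,y}$ is normal, and its eigenvalues are
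$$\lambda_\pi(w):=\frac1{\pi(1)}\sum_gw(g)\pi(g),$$
where $\pi$ runs over the irreducible characters. Call $\pi$ \emph{determinantal} if $\pi=\alpha\circ\det$ for a character $\alpha$ of $\Fq^*$. A function with sum zero that is supported on one coset of $G$ is orthogonal to all these characters. Hence Lemma \ref{hoff} applies to $w(y^{-1}x)$ on $D_{cb}\times D_b$, for any $b\neq 0$, with
\begin{equation}\label{param}
M=|G|,\qquad\kappa=\sum_gw(g),\qquad\sigma=\sigma(w):=\max_{\pi\text{ not determinantal}}|\lambda_\pi(w)|.
\end{equation}
The twists $\pi\cdot(\alpha\circ\det)$ all have the same value of $|\lambda_\pi(w)|$. Comparing central characters shows that at least $(q-1)/n$ of them are distinct. Since $\sum_\pi\pi(1)^2|\lambda_\pi(w)|^2=(q-1)|G|\,\|w\|_2^2$, it follows that
\begin{equation}\label{L2}
|\lambda_\pi(w)|\le\sqrt{n|G|}\,\|w\|_2/\pi(1).
\end{equation}

For a character $\omega$ of $\Fq^*$, let $\delta_\omega$ be $1$ if $\omega$ is trivial and $0$ otherwise. The \emph{Weil characters} are
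\begin{equation}\label{weil}
\tau_\omega(g):=\sum_{a\in\Fq^*}\omega(a)\frac{|\ker(g-a)|-1}{q-1}-\delta_\omega,\qquad\tau_\omega(1)=\frac{q^n-1}{q-1}-\delta_\omega.
\end{equation}

\begin{lemma}[\cite{TZ96}, see also \cite{GT99}]\label{gap}
Let $n\ge3$ and let $q$ be large. The restrictions of the $\tau_\omega$ to $G$ are irreducible, and every other nontrivial irreducible character of $G$ has degree $\gg q^n$.
\end{lemma}

The next degree in fact has order $q^3$ for $n=3$ and $q^{2n-4}$ for $n\ge4$. By Clifford theory, an irreducible character of $GL_n(\Fq)$ is therefore determinantal, or a twist of some $\tau_\omega$, or of degree $\gg q^n$.

\section{The key lemma and proofs of Theorems \ref{zero} and \ref{free}}\label{secK}

Let $\mathcal E$ and $\mathcal F$ be nonempty families of $n$-dimensional subspaces of $\Fq^{2n}$ such that $A\cap B=0$ for all $A\in\mathcal E$ and $B\in\mathcal F$. Choose $A\in\mathcal E$ and $B\in\mathcal F$ uniformly and independently. Then choose a uniformly random complete flag $0=A_0\subset A_1\subset\dots\subset A_n=A$, and put $B_k:=B+A_k$. Define
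$$d_k:=|\{A'\in\mathcal E:A'\supseteq A_k\}|,\qquad e_k:=|\{B'\in\mathcal F:B'\subseteq B_k\}|.$$

\begin{lemma}\label{key}
For $1\le k\le n$ we have
$$\Ex\left[\frac{d_{k-1}}{d_k}\cdot\frac{e_k}{e_{k-1}}\right]\le q^{n+1}.$$
\end{lemma}

\begin{proof}
We condition on an event $\{A_{k-1}=L,\ B_k=H\}$ of positive probability. It requires $A\supseteq L$ and $B\subseteq H$. For any such pair $(A,B)$ we have $H=B\oplus(A\cap H)$, so $A\cap H$ has dimension $k$ and contains $L$. The event then holds exactly when $A_{k-1}=L$ and $A_k=A\cap H$, and the probability of this does not depend on the pair. So, after conditioning, $A$ and $B$ are still independent. Moreover $A$ is uniform among the $d_{k-1}$ members of $\mathcal E$ containing $L$, and $B$ is uniform among the $e_k$ members of $\mathcal F$ contained in $H$.

Now $A_k=A\cap H$ depends only on $A$, and $B_{k-1}=B+L$ depends only on $B$. Let $\mathcal L$ and $\mathcal M$ be their sets of possible values. The conditional probabilities of the values actually taken are $d_k/d_{k-1}$ and $e_{k-1}/e_k$. Hence the conditional expectation in question equals $|\mathcal L||\mathcal M|$.

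In the $(n+1)$-dimensional space $H/L$, the members of $\mathcal L$ become one-dimensional subspaces and those of $\mathcal M$ become hyperplanes. No two are incident, because $A\cap(B+L)=L$ for all admissible $A$ and $B$. Lemma \ref{ph} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{zero}}
We have $d_0=|\mathcal E|$, $e_n=|\mathcal F|$ and $d_n=e_0=1$. So the product of the $n$ random variables in Lemma \ref{key} is always $|\mathcal E||\mathcal F|$. The inequality of arithmetic and geometric means gives
$$(|\mathcal E||\mathcal F|)^{1/n}\le\frac1n\sum_{k=1}^n\Ex\left[\frac{d_{k-1}e_k}{d_ke_{k-1}}\right]\le q^{n+1}.$$
Write $[x]:=\{(z,xz):z\in\Fq^n\}$ for the graph of a matrix $x$. Then $[x]\cap[-y]=0$ exactly when $\det(x+y)\ne0$. If $0\notin\det(E+F)$, we apply the inequality to the graphs of $E$ and of $-F$, and get $|E||F|\le q^{n^2+n}$. Sharpness is shown in Section \ref{secS}. \qed

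\subsection{Proof of Theorem \ref{free}}
The value $0$ is supplied by Theorem \ref{zero}, since $n^2+n\le2n^2-2n$ for $n\ge3$. Suppose that $t\ne0$ and $t\notin\det(E+F)$. We apply Lemma \ref{hoff} to $1_{D_t}(x+y)$, with $M=q^{n^2}$ and $\kappa=|G|$.

Trivially $|\mathrm{Kl}_n|\le(q-1)^{n-1}$, and for $n\ge3$ this is at most $\prod_{k=2}^{n-1}(q^k-1)$. By Lemma \ref{gauss} we may then take $\sigma=|G|/(q^n-1)$, which gives $\sqrt{|E||F|}\le q^{n^2-n}$. For $n=2$ we may take $\sigma=q(q-1)$, which gives $\sqrt{|E||F|}\le q^4/(q+2)<q^3$. \qed

\section{Proof of Theorem \ref{main}}\label{secM}

Fix $t\in\Fq$, and put $c=(-1)^ni/j$ and $s=t/j$. For $x\in E$ and $y\in-F$, the matrix $g=y^{-1}x$ lies in $D_c$ and $\det(x-y)=j\det(1-g)$. So $N_t(E,F)$ counts the pairs in $E\times(-F)$ for which $y^{-1}x$ belongs to
$$S:=\{g\in D_c:\det(1-g)=s\}.$$

\subsection{The case $n=2$}
Here $S$ consists of all matrices with one given characteristic polynomial.

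\begin{lemma}\label{sl2}
For $n=2$ we have $|S|\ge q^2-q$ and $\sigma(1_S)\le2q$.
\end{lemma}

\begin{proof}
We read off the character table of $GL_2(\Fq)$ \cite[\S5.2]{FH91}. The characters that are not determinantal have degrees $q+1$, $q$ and $q-1$, and we list them in this order.

If the polynomial has two distinct roots in $\Fq$, then $S$ is a class of size $q^2+q$, on which $|\pi|\le2,1,0$. If it is irreducible, then $S$ is a class of size $q^2-q$, on which $|\pi|\le0,1,2$. In both cases $|\lambda_\pi|\le2q$.

If it has a double root $a$, then $S$ consists of the scalar $a$ and a class of size $q^2-1$. On that class $\pi$ equals $1,0,-1$ times the central character at $a$, so $|\lambda_\pi|=q,1,q$.
\end{proof}

With $m=\sqrt{|E||F|}$ and $|G|=q(q^2-1)$, Lemma \ref{hoff} and \eqref{param} give
$$N_t(E,F)\ge\frac{m}{q-1}\big(m-2q(q-1)\big).$$
This proves Theorem \ref{main}(1) and the first assertion of Theorem \ref{two}.

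\subsection{The case $n\ge3$}
We need one proposition for $t\neq0$ and one for $t=0$.

\begin{proposition}\label{weight}
Let $n\ge3$, let $q\ge q_0(n)$, and let $s\ne0$. There is a real class function $w$ supported on $S$, with $\sum_gw(g)=1$, such that $\sigma(w)\ll q^{-3}$ if $n=3$ and $\sigma(w)=1/(q^n-2)$ if $n\ge4$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of the $q^{n-2}$ monic polynomials $P$ of degree $n$ with $P(0)=(-1)^nc$ and $P(1)=s$. These are the characteristic polynomials of the elements of $S$. For uniform $P\in\mathcal P$, the values of $P$ at any $n-2$ points of $\Fq\setminus\{0,1\}$ are independent and uniform. Let $\nu(P)$ be the number of distinct roots of $P$ in $\Fq$, and put
$$\mu(P):=q^{2-n}\Big(1+\theta\Big(\nu(P)-\frac{q-2}q\Big)\Big).$$
The total mass of $\mu$ is $1$. For $n=3$ take $\theta=0$, so that each $a\ne0,1$ is a root with mass $p=1/q$. For $n\ge4$, pairwise independence shows that each $a\ne0,1$ is a root with mass $p=1/q+\theta(q-1)/q^2$. In this case we choose $\theta=O(1/q)$ so that
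$$p=\frac{q^n-1}{(q-1)(q^n-2)}.$$

Let $C_P$ be the conjugacy class of the companion matrix of $P$. Define $w=\mu(P)/|C_P|$ on $C_P$ for $P\in\mathcal P$, and $w=0$ elsewhere. The union of the $C_P$ is the set of cyclic matrices in $S$. The centralizer of a companion matrix is $(\Fq[X]/(P))^*$, so $|C_P|=q^{n^2-n}(1+O(1/q))$. Hence $w=q^{2-n^2}(1+O(1/q))$ on this union, which has $O(q^{n^2-2})$ elements.

\smallskip
\noindent\textbf{Case 1: Weil characters and their twists.}
The eigenspaces of a cyclic matrix are one-dimensional. By \eqref{weil}, $\sum_gw(g)\tau_\omega(g)$ equals $-p$ for nontrivial $\omega$, and $(q-2)p-1$ for trivial $\omega$. The corresponding eigenvalues are
$$-\frac{(q-1)p}{q^n-1}\qquad\text{and}\qquad\frac{(q-1)\big((q-2)p-1\big)}{q^n-q}.$$
Both are $O(q^{-3})$ if $n=3$, and both equal $-1/(q^n-2)$ if $n\ge4$.

\smallskip
\noindent\textbf{Case 2: $\pi(1)\gg q^n$.}
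On $D_c$ write
\begin{equation}\label{split}
q^{n^2-2}w(g)=\frac1{q-1}+\Phi_s(1-g)+R(g),
\end{equation}
and regard all three terms as zero outside $D_c$. The first term contributes nothing to $\lambda_\pi$.

For the second term, note that $\Phi_s(1-y^{-1}x)=\Phi_{s\det y}(y-x)$. Its convolution matrix is therefore a direct sum, over $b=\det y$, of submatrices of $(\Phi_{sb}(y-x))_{x,y}$. By \eqref{Phi} its eigenvalues are $O(q^{(n^2-1)/2})$.

The first two terms of \eqref{split} add up to $1$ on $S$, to $1/(q-1)$ where $\det(1-g)=0$, and to $0$ elsewhere. So $R$ is supported on three sets.
\begin{itemize}
\item On the cyclic elements of $S$ we have $R=O(1/q)$.
\item Where $\det(1-g)=0$ we have $R=-1/(q-1)$. Counting fixed vectors shows that there are at most $|G|/(q-1)$ such $g\in D_c$.
\item On the noncyclic elements of $S$ we have $R=-1$. There are $O(q^{n^2-3})$ noncyclic matrices in $M_n(\Fq)$ \cite{NP95}. Multiplication by scalars shows that at least $(q-1)/n$ cosets of $G$ contain as many of them as $D_c$ does. So $D_c$ contains $O(q^{n^2-4})$ of them.
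\end{itemize}
Thus $\|R\|_2^2\ll q^{n^2-4}$, and \eqref{L2} gives $|\lambda_\pi(R)|\ll q^{n^2-n-5/2}$. Altogether
$$|\lambda_\pi(w)|\ll q^{(3-n^2)/2}+q^{-n-1/2}.$$
This is $O(q^{-3})$ for $n=3$ and $O(q^{-n-1/2})$ for $n\ge4$. By Lemma \ref{gap}, the two cases cover all characters that are not determinantal.
\end{proof}

\begin{proposition}\label{three}
Let $n=3$, $ij\neq0$, $E\subseteq D_i$ and $F\subseteq D_j$. If $0\notin\det(E+F)$, then $|E||F|\ll q^{10}$.
\end{proposition}

The proof is given in Section \ref{sec3}.

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
In (2) we may assume that $q$ is large, by increasing $C$. Suppose that $t\notin\det(E+F)$.

If $t\ne0$, then $w(y^{-1}x)$ vanishes on $E\times(-F)$. Lemma \ref{hoff} and Proposition \ref{weight} give $\sqrt{|E||F|}\ll q^5$ for $n=3$, and $\sqrt{|E||F|}\le|G|/(q^n-1)$ for $n\ge4$.

If $t=0$ and $n=3$, we use Proposition \ref{three}. If $t=0$ and $n\ge4$, Theorem \ref{zero} gives
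$$|E||F|\le q^{n^2+n}\le q^{2n^2-2n-4}\le\big(|G|/(q^n-1)\big)^2.$$
In each case the hypothesis of the theorem is contradicted.
\end{proof}

\section{Sharpness of the main results}\label{secS}

\subsection{Matrices of any size}
Fix a vector $v\ne0$. The sets $\{x\in D_i:xv=v\}$ and $\{y\in D_j:yv=-v\}$ each have $|G|/(q^n-1)$ elements, and all their sums are singular. So Theorem \ref{main}(3) is exact, and the exponent in (2) is optimal. Likewise $E=F=\{x\in M_n(\Fq):xv=0\}$ shows that Theorem \ref{free} is exact for $n\ge3$.

Now take $T\subset\Fq$ with $|T|=\lfloor q/2\rfloor$. Let $E$ consist of the upper triangular matrices with all diagonal entries in $T$, and $F$ of those with no diagonal entry in $-T$. Then $0\notin\det(E+F)$ and
$$|E||F|=\lfloor q^2/4\rfloor^n\,q^{n^2-n}\ge(2/9)^nq^{n^2+n}.$$
This proves the sharpness of the exponent in Theorem \ref{zero}, and in Theorem \ref{free} for $n=2$.

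\subsection{The examples in Theorem \ref{two}}
Let $n=2$, let $q$ be odd, and fix a nonsquare $\Delta$. Put $\mathcal C:=\{u:\tr u=0,\ u^2=\Delta\}$. This class has $q^2-q$ elements, and none of them has an eigenvector over $\Fq$. A nonzero nilpotent matrix has the form $z=v\phi$, with a column $v$ and a row $\phi$ such that $\phi v=0$. Consequently
\begin{equation}\label{aniso}
\tr(uz)=\phi uv\ne0\qquad\text{for all }u\in\mathcal C\text{ and all nilpotent }z\neq0.
\end{equation}
Geometrically, an internal point of a conic lies on no tangent line. We also use the identity $\det(x+y)=\det x+\det y+\tr x\tr y-\tr(xy)$.

For (a), take $E=\mathcal C\subseteq D_{-\Delta}$ and $F=\{\pm(1+z):z\neq0,\ z^2=0\}\subseteq D_1$. Then $|F|=2(q^2-1)$, and \eqref{aniso} shows that $\det(x+y)\ne1-\Delta$ on $E\times F$.

For (b), take
$$E=\{\pm1+u:u\in\mathcal C\}\subseteq D_{1-\Delta},\qquad F=\{\pm1+u'/\Delta:u'\in\mathcal C\}\subseteq D_{1-1/\Delta}.$$
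Each set has $2q(q-1)$ elements. For $x=\epsilon+u$ and $y=\epsilon'+u'/\Delta$, the equation $\det(x+y)=i+j$ reads $\tr(uu')=2\epsilon\epsilon'\Delta$. If it holds, then $z=u-\epsilon\epsilon'u'$ satisfies $\tr z=\tr(z^2)=\tr(uz)=0$. So $z$ is nilpotent, and $z=0$ by \eqref{aniso}. Conversely, $z=0$ gives a solution. Each $x$ thus has exactly two partners, and $N_{i+j}(E,F)=4q(q-1)$. \qed

\section{Singular sums of $3\times3$ matrices (Proof of Proposition \ref{three})}\label{sec3}

For $n=3$, Theorem \ref{zero} gives only $q^{12}$. We keep the middle factor from Lemma \ref{key} and use the fixed determinants to save a factor $q$ in each of the other two. The saving comes from two lemmas on $SL_2(\Fq)$.

\subsection{Lines in $SL_2(\Fq)$}
A \emph{line} is a set $\{g\in SL_2(\Fq):g\eta=\eta'\}$, where $\eta,\eta'$ are nonzero column vectors. A line has $q$ points and arises from $q-1$ pairs $(\eta,\eta')$, and each point lies on $q+1$ lines. Distinct points $g,g'$ lie on one common line if $\tr(g^{-1}g')=2$, and on none otherwise.

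Write $f(\ell):=\sum_{g\in\ell}f(g)$. If $f_0$ has sum zero, then Lemma \ref{sl2} gives
$$\sum_\ell f_0(\ell)^2=q\|f_0\|_2^2+\sum_{\tr(g^{-1}g')=2}f_0(g)f_0(g')\le3q\|f_0\|_2^2.$$
For $f\ge0$, call $\ell$ \emph{heavy} if $f(\ell)\ge3\|f\|_1/q^2$. This is at least twice the average value $\|f\|_1/(q^2-1)$. Taking for $f_0$ the function $f$ minus its mean, we get
\begin{equation}\label{heavy}
\sum_{\ell\text{ heavy}}f(\ell)^2\le12q\|f\|_2^2.
\end{equation}

\begin{lemma}\label{lines}
Let $f\ge0$, $m=\|f\|_1>0$ and $K\ge3$. Choose $g$ with probability $f(g)/m$, and then a uniformly random line $\ell$ through $g$. Then
$$\Pr\big(f(\ell)>K^2(m/q^2+f(g))\big)\le49/K.$$
\end{lemma}

\begin{proof}
Give an incident pair $(g,\ell)$ the weight $f(g)$, so that the total weight is $(q+1)m$. Call the pair bad if the displayed inequality holds. For each $\Lambda\in2^{\mathbb Z}$, let $f_\Lambda$ be the restriction of $f$ to the set where $f<2\Lambda/K^2$.

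Consider a line with $\Lambda\le f(\ell)<2\Lambda$ that occurs in a bad pair. Its bad pairs have total weight at most $f_\Lambda(\ell)$. The lines with $f_\Lambda(\ell)\le f(\ell)/K$ contribute at most $(q+1)m/K$ in all. Each remaining line satisfies $f_\Lambda(\ell)>\Lambda/K$ and $f_\Lambda(\ell)>Km/q^2$, so it is heavy for $f_\Lambda$. By \eqref{heavy}, these lines contribute at most
$$\sum_\Lambda\frac K\Lambda\cdot12q\|f_\Lambda\|_2^2=12qK\sum_{g\in\supp f}f(g)^2\sum_{\Lambda>K^2f(g)/2}\frac1\Lambda\le\frac{48qm}K.\qedhere$$
\end{proof}

Let $X$ be a nonempty set of pairs $(b,g)$, where $b\in\Fq^2$ is a row vector and $g\in SL_2(\Fq)$. Let $f(g)$ be the number of $b$ with $(b,g)\in X$. Let $\rho=\rho(X)$ be the proportion of pairs of row vectors $(\alpha,\beta)\in\Fq^2\times\Fq^2$ such that $b+\alpha g\ne\beta$ for all $(b,g)\in X$.

\begin{lemma}\label{affine}
We have $\rho\le q^3/|X|$. Moreover, for $(b,g)$ uniform in $X$ and any $K>0$,
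$$\Pr\Big(\rho\cdot\min\Big\{f(g),\frac{|X|}{q^2f(g)}\Big\}>K\Big)\le\frac{15}K.$$
\end{lemma}

\begin{proof}
Put $\varphi_g(\eta):=\sum_{b:(b,g)\in X}\chi(b\eta)$, so that $\sum_\eta|\varphi_g(\eta)|^2=q^2f(g)$. The number of $(b,g)\in X$ with $b+\alpha g=\beta$ is
$$\frac{|X|}{q^2}+\frac1{q^2}\sum_{\eta,\eta'\ne0}\chi(\alpha\eta'-\beta\eta)\sum_{g:\,g\eta=\eta'}\varphi_g(\eta).$$
Chebyshev's inequality and orthogonality give
$$\rho\le\frac1{|X|^2}\sum_{\eta,\eta'\ne0}\Big|\sum_{g:\,g\eta=\eta'}\varphi_g(\eta)\Big|^2.$$
The inner sum runs over a line $\ell$ and has $q$ terms. So the Cauchy--Schwarz inequality yields $\rho\le q^3/|X|$.

Alternatively, bound the square of the inner sum by $f(\ell)^2$ if $\ell$ is heavy, and by $f(\ell)\sum_{g\in\ell\cap\supp f}|\varphi_g(\eta)|^2/f(g)$ if it is not. Together with \eqref{heavy}, this gives
\begin{equation}\label{rho}
\rho(X)\le\frac{3|\supp f|}{|X|}+\frac{12q^2\|f\|_2^2}{|X|^2}.
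\end{equation}

Let $X'\subseteq X$ be the event in the lemma, and suppose that $|X'|=\varepsilon|X|>0$. Then $\rho>0$, and $X'$ is a union of fibres with $K/\rho<f(g)<\rho|X|/(Kq^2)$. Applying \eqref{rho} to $X'$, we find
$$\rho\le\rho(X')\le\frac{3\rho}K+\frac{12\rho}{K\varepsilon}.$$
Hence $\varepsilon\le15/K$.
\end{proof}

\subsection{Proof of Proposition \ref{three}}
Replace $F$ by $-F$, so that $x-y$ is invertible for all $x\in E$ and $y\in F$. We may assume that $|E|\ge|F|>0$, that $|E|\ge q^5$, and that $q$ exceeds any given absolute constant. Put $V=\Fq^3$.

\smallskip
\noindent\textbf{Step 1: The random flag.}
Choose $x\in E$, $y\in F$ and a flag $W_1\subset W_2\subset V$ uniformly and independently. This is the experiment of Section \ref{secK}, with $A=[x]$, $B=[y]$ and $A_k$ the graph of $x|_{W_k}$. The flag $U_k:=(x-y)W_k$ is also uniform and independent of $(x,y)$. We have $B_k=\{(z,z'):z'-yz\in U_k\}$, and
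$$d_k=|\{x'\in E:x'=x\text{ on }W_k\}|,\qquad e_k=|\{y'\in F:(y'-y)V\subseteq U_k\}|.$$

Let $\mathsf P$ be the pointwise stabilizer of $W_1$ in $SL_3(\Fq)$. In a basis adapted to the flag, let
$$\mathsf H=\left\{\begin{pmatrix}1&a_1&a_3\\0&1&a_2\\0&0&1\end{pmatrix}\right\},\qquad\mathsf H_1=\{a_1=0\},\qquad\mathsf H_2=\{a_2=0\},\qquad\mathsf Z=\mathsf H_1\cap\mathsf H_2.$$
Since the determinant is constant on $E$, we have $d_1=|E\cap x\mathsf P|$ and $d_2=|E\cap x\mathsf H_1|$. Define also
$$d^*:=|E\cap x\mathsf H_2|=|\{x'\in E:(x'-x)V\subseteq xW_1\}|,\qquad h:=|E\cap x\mathsf H|,\qquad l:=|E\cap x\mathsf Z|.$$
Transposing all matrices and passing to the uniform flag $(xW_2)^\perp\subset(xW_1)^\perp$ interchanges $d_2$ and $d^*$. After replacing $(E,F)$ by $(E^T,F^T)$ if necessary, we may therefore assume that
\begin{equation}\label{half}
\Pr(d_2\le d^*)\ge1/2.
\end{equation}

For each $W_1$ fix a basis of $V$ beginning with a vector of $W_1$, and fix a representative $x_0$ of each coset $x\mathsf P$. The elements of $E\cap x\mathsf P$ are then the matrices $x_0\left(\begin{smallmatrix}1&b\\0&g\end{smallmatrix}\right)$, where $(b,g)$ runs over a set $X$ as in Lemma \ref{affine}. Put $\rho=\rho(X)$. Given $W_1$ and $x\mathsf P$, the matrix $x$ corresponds to a uniform element $(b,g)$ of $X$, and
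$$d_1=|X|,\qquad d^*=f(g),\qquad h=f(\ell).$$
Here $\ell$ is a uniformly random line through $g$, determined by $W_2$.

\smallskip
\noindent\textbf{Step 2: Seven typical inequalities.}
Let $3\le K\le q$. We claim that each of the following fails with probability $O(1/K)$:
\begin{align}
|E|/d_1&\le Kq^3,\label{i1}\\
d_1e_2&\le Kq^4d_2e_1,\label{i2}\\
l&\le K(1+d_2/q),\label{i3}\\
d_2d^*&\le Khl,\label{i4}\\
h&\le K^2(d_1/q^2+d^*),\label{i5}\\
\rho\min\{d^*,\,d_1/(q^2d^*)\}&\le K,\label{i6}\\
|F|/e_2&\le K\rho q^3.\label{i7}
\end{align}
Inequalities \eqref{i5} and \eqref{i6} come from Lemmas \ref{lines} and \ref{affine}. The others follow from Markov's inequality, as follows.

Given $W_1$, the expectation of $|E|/d_1$ is the number of values of $x|_{W_1}$, which is at most $q^3$. This gives \eqref{i1}. Lemma \ref{key} with $k=2$ gives \eqref{i2}.

Given $x$ and $W_2$, the $q+1$ possible groups $\mathsf Z$ partition $\mathsf H_1\setminus\{1\}$. So the expectation of $l$ is $1+(d_2-1)/(q+1)$, which gives \eqref{i3}.

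Given the flag and $x\mathsf H$, the cosets of $\mathsf Z$ in $x\mathsf H$ form a $q\times q$ grid, whose rows and columns are the cosets of $\mathsf H_1$ and $\mathsf H_2$. A cell holding $l$ elements of $E$ contains $x$ with probability $l/h$. So the expectation of $d_2d^*/(hl)$ is at most $h^{-2}\sum_{\text{cells}}d_2d^*=1$, which gives \eqref{i4}.

For \eqref{i7}, write $B_2=\{(z,z'):\psi z'=\psi yz\}$, where the row vector $\psi\neq 0$ annihilates $U_2$. Call $B_2$ \emph{regular} if $xW_1\not\subseteq U_2$. Given $x$, $y$ and $W_1$, regularity fails with probability $1/(q+1)$ unless $W_1$ is an eigenline of $y^{-1}x$. A nonscalar matrix has at most $q+2$ eigenlines out of $q^2+q+1$ lines, and $y^{-1}x$ is scalar with probability at most $3/|E|$. Hence $B_2$ is regular with probability $1-O(1/q)$.

Now condition on $x$ and $W_1$. If $B_2$ is regular, we can normalize $\psi$ so that $\psi x_0=(1,\alpha)$. Then $\psi y=(1,\beta)$ because $A_1\subset B_2$, and $(\alpha,\beta)$ determines $B_2$. For $x'\in E\cap x\mathsf P$ corresponding to $(b,g)$, we have $\psi x'=(1,b+\alpha g)$. This differs from $\psi y$, since $x'-y$ is invertible. So at most $\rho q^4$ regular hyperplanes can occur. A hyperplane that contains $A_1$ and exactly $e$ graphs of elements of $F$ occurs with probability $e/((q+1)|F|)$. The conditional expectation of $1_{\text{regular}}\cdot|F|/e_2$ is therefore at most $\rho q^3$, and \eqref{i7} follows.

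\smallskip
\noindent\textbf{Step 3: Conclusion.}
The numbers $e_2$ and $e_1$ are the quantities $d_1$ and $d_2$ for the set $F^T$, the element $y^T$ and the uniform flag $U_2^\perp\subset U_1^\perp$. So the analogues of \eqref{i3}--\eqref{i5} for $F^T$ also fail with probability $O(1/K)$. Fix $K$ to be a large absolute constant. By \eqref{half}, there is an outcome for which $d_2\le d^*$ and all ten inequalities hold. We fix such an outcome, and absorb $K$ into the implied constants.

By \eqref{i4} and \eqref{i5}, we have $d_2d^*\ll l(d_1/q^2+d^*)$. Thus either $d_2\ll l$ or $d_1\gg q^2d_2d^*/l$. In the first case \eqref{i3} gives $d_2\ll1$, since $q$ is large. In the second case \eqref{i3} gives $d_2/l\gg\min\{d_2,q\}$. Hence
\begin{equation}\label{altE}
d_2\ll1\qquad\text{or}\qquad d_1\gg q^2d^*\min\{d_2,q\}.
\end{equation}
The same argument applies to $F^T$. There we use only the trivial bound $l\le d^*$ in the second case, and obtain
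\begin{equation}\label{altF}
e_1\ll1\qquad\text{or}\qquad e_2\gg q^2e_1.
\end{equation}

We next show that
\begin{equation}\label{gain}
\rho d_2\ll1.
\end{equation}
This is clear if $d_2\ll1$, so assume the second alternative in \eqref{altE}. If $d_2\le q$, then $d^*\ge d_2$ and $d_1/(q^2d^*)\gg d_2$, so \eqref{i6} applies. If $d_2>q$, then $d_1\gg q^3d_2$, and Lemma \ref{affine} gives $\rho\le q^3/d_1\ll1/d_2$.

Suppose that the first alternative in \eqref{altF} holds. Then \eqref{i1}, \eqref{i2}, \eqref{i7} and \eqref{gain} give
$$|E||F|=\frac{|E|}{d_1}\cdot\frac{d_1e_2}{d_2e_1}\cdot\frac{d_2|F|}{e_2}\cdot e_1\ll q^3\cdot q^4\cdot q^3=q^{10}.$$

Suppose that the second alternative holds. Then \eqref{i2} gives $d_1\ll q^2d_2$. Since $d^*\ge d_2$, either alternative in \eqref{altE} now forces $\min\{d_2,q\}\ll1$. As $q$ is large, $d_2\ll1$, and so $d_1\ll q^2$. By \eqref{i1} we get $|F|\le|E|\ll q^5$. This proves Proposition \ref{three} and completes the proof of Theorem \ref{main}. \qed

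\end{document}
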